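\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
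\newcommand{\fr}{\mathfrak r}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\spK}{\mathrm{Sp}_{K_p(n)}}
\newcommand{\Fr}{\mathrm{Fr}_{n,p}}
\newcommand{\Frc}{\mathrm{Fr}_{n,p}^{I_n\text{-comp}}}
\newcommand{\Frt}{\mathrm{Fr}_{n,p}^{I_n\text{-tors}}}
\newcommand{\ft}{\mathrm{ft}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}

\title{The range of algebraicity in monochromatic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for which $p$, $n$ and $k$ the homotopy $k$-category of $K_p(n)$-local spectra of finite type is algebraic. For $n\geq 2$ this happens exactly when $k\leq 2p-1-n^2-n$, one step beyond the known range. For $n=1$ it happens exactly when $k\leq 2p-4$. The obstructions also apply to the categories of all $K_p(n)$-local and all $E_n$-local spectra. They show that the bounds of Aamb\o{} and of Patchkoria--Pstr\k{a}gowski are optimal at height one, and within one of optimal at every height.
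\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$ and a height $n\geq 1$. Two numbers govern how closely the categories $\Sp_{n,p}$ and $\spK$, of $E_n$-local and $K_p(n)$-local spectra, resemble algebra. The first is $2p-2$, which measures the sparseness of the Adams--Novikov spectral sequence. The second is $n^2+n$, the cohomological dimension of the relevant category of comodules when $p>n+1$. The resemblance is expressed through the homotopy $k$-categories $h_k\cC$, whose mapping spaces are the $(k-1)$-truncations of those of $\cC$.

Bousfield \cite{Bou} described $h_1\Sp_{1,p}$ algebraically at odd primes. Franke \cite{Fra} proposed a model at every height, the periodic derived category $\Fr$ of comodules. After work of Pstr\k{a}gowski \cite{Pst}, Patchkoria and Pstr\k{a}gowski \cite{PP} proved that $h_k\Sp_{n,p}\simeq h_k\Fr$ for $k\leq 2p-2-n^2-n$. Aamb\o{} \cite{Aam} applied their theory to monochromatic spectra and obtained
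\[
h_k\spK\simeq h_k\Frc\qquad\text{for }k\leq 2p-2-n^2-n,
\]
where the target is the subcategory of derived complete objects. Barthel, Schlank and Stapleton \cite{BSS20,BSS21} treated the limit $p\to\infty$, and Barkan \cite{Bar} proved a symmetric monoidal version for $\Sp_{n,p}$ in a smaller range.

All of these give sufficient conditions. In the other direction, Schwede \cite{Sch} showed that the triangulated category of finite $p$-local spectra is not algebraic. Roitzheim \cite{Roi} and Ishak \cite{Ish} proved rigidity for $n=1$ and $p=2$, and Barkan excluded a tensor-triangulated equivalence for $n=1$ and $p=3$. To our knowledge it has been open whether $p$ must grow quadratically with $n$. For $\spK$ one might also hope to replace $n^2+n$ by $n^2$, the dimension of the Morava stabilizer group.

\subsection*{Statement of results}

We say that a $K_p(n)$-local spectrum has \emph{finite type} if it lies in the thick subcategory $\spK^{\ft}$ generated by $E_n$. For $p>n+1$ this means that its $E_n$-cohomology is finitely generated over the ring of stable operations, so all dualizable objects are included. There is a corresponding subcategory $\Fr^{\ft}\subseteq\Frc$. Put
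\[
\kappa(n,p)=\begin{cases}2p-1-n^2-n&\text{if }n\geq 2,\\ 2p-4&\text{if }n=1.\end{cases}
\]

\begin{introthm}[Corollary \ref{cor:positive} and Theorem \ref{thm:negative}]\label{thm:A}
Let $p$ be a prime and $n,k\geq 1$. There is an equivalence
\[
h_k\spK^{\ft}\simeq h_k\Fr^{\ft}
\]
if and only if $k\leq\kappa(n,p)$.
\end{introthm}

For $n\geq 2$, the homotopy categories are therefore equivalent precisely when $2p-2\geq n^2+n$. This includes the new cases $(n,p)=(3,7)$, $(4,11)$ and $(7,29)$.

The necessity holds in a stronger form. Call $h_k\cC$ \emph{algebraic} if it is equivalent to $h_k\cD$ for some $\Z$-linear stable $\infty$-category $\cD$. The equivalence need not respect triangles, suspension or any homology theory.

\begin{introthm}[Theorem \ref{thm:negative}]\label{thm:B}
Let $k\geq 1$ and $k>\kappa(n,p)$. If $\cC$ is a thick subcategory of spectra containing $E_n$, then $h_k\cC$ is not algebraic. In particular, neither $h_k\spK$ nor $h_k\Sp_{n,p}$ is algebraic.
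\end{introthm}

Thus $n^2+n$ cannot be replaced by $n^2$ at any height. The table records whether $h_k$ is algebraic.
\begin{center}
\begin{tabular}{l|ccc}
 & $k\leq 2p-2-n^2-n$ & $k=2p-1-n^2-n$ & $k\geq 2p-n^2-n$\\ \hline
$\spK^{\ft}$, $n\geq 2$ & yes \cite{PP,Aam} & yes (\ref{thm:A}) & no (\ref{thm:B})\\
$\spK$, $n\geq 2$ & yes \cite{Aam} & open & no (\ref{thm:B})\\
both, $n=1$ & yes \cite{PP,Aam} & no (\ref{thm:B}) & no (\ref{thm:B})
\end{tabular}
\end{center}
We have not been able to settle the open entry. For $k=1$ we prove it modulo phantom maps, that is, maps which vanish on all compact objects.

\begin{introthm}[Corollary \ref{cor:phantom}]\label{thm:C}
If $n\geq 2$ and $2p-2\geq n^2+n$, then the quotients of $h_1\spK$ and $h_1\Frc$ by their phantom maps are equivalent.
\end{introthm}

\subsection*{Overview of the paper}

Section \ref{sec:model} describes objects of finite type as modules over the ring of operations. Section \ref{sec:positive} constructs the equivalence. It uses the deformation by Whitehead towers that underlies \cite{Pst,PP,Bar}. One step beyond the known range a single obstruction appears, with coefficients in the top $\Ext$-group, and we show that it vanishes by reducing to simple modules. Culver and Zhang \cite{CZ} use a related vanishing in top degree to study exotic Picard groups.

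Section \ref{sec:negative} proves Theorem \ref{thm:B} by finding modules, with extra structure, that can be realized in every $\Z$-linear model but not in spectra. They are induced from small open subgroups of the stabilizer group, over which the ring of operations is nearly commutative. The commutative examples come from algebraic $K$-theory and are constructed in Appendix \ref{app}.

\section{The algebraic model}\label{sec:model}

This section collects the algebra that both halves of the proof depend on.

\subsection*{Some conventions}

We write $q=2p-2$ and $d=n^2+n$. Ring spectra are $\mathbb E_1$-rings and modules are left modules. Tensor products are derived, and are over the sphere $\Sph$ when unadorned. We write $\map$ for mapping spectra, $X[j]$ for suspensions and $X_{\geq j}$ for connective covers. An object is $j$-connective if its homotopy vanishes below degree $j$.

The group $\THH^s(A;X)$ consists of homotopy classes of bimodule maps $A\to X[s]$, and $\HH^s(A;X)$ is its analogue over $\Z$. For $A\otimes Q$-modules $M$ and $N$ we have
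\begin{equation}\label{eq:thh}
\THH^s(A;\map_Q(M,N))\cong\pi_{-s}\map_{A\otimes Q}(M,N),
\end{equation}
and likewise over $\Z$.

\subsection{The ring of operations}

Let $\F=\F_{p^n}$ and $W=W(\F)$. Let $E_n$ be the Morava $E$-theory of the Honda formal group over $\F$. Its automorphism group is $\mathbb G_n\cong\Delta^\times/p^{\Z}$, where $\Delta$ is the central division algebra over $\Q_p$ of invariant $1/n$. Using the central subgroup $\mu_{p-1}$, put $E=E_n^{h\mu_{p-1}}$ and $G=\mathbb G_n/\mu_{p-1}$. Then $E_n$ is a finite sum of suspensions of $E$, and
\[
E_*=E_0[w^{\pm1}],\qquad E_0=W[[u_1,\dots,u_{n-1}]],\qquad w=u^{1-p}\in E_q.
\]
Let $\fm$ be the maximal ideal of $E_0$.

Let $R=\End(E)$. Its homotopy ring is the completed twisted group ring $\Lambda_*=E_*[[G]]$. This follows from the corresponding statement for $E_n$ \cite{Hov} by applying the idempotent of $\mu_{p-1}$. We put $\Lambda=\Lambda_0$ and write
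\[
\Phi=\Lambda_q\otimes_\Lambda-=E_q\otimes_{E_0}-
\]
for the resulting autoequivalence of $\Lambda$-modules.

The central element $\gamma=1+p$ of $G$ generates a closed subgroup $Z\cong\Z_p$. It acts trivially on $E_0$, and on $E_q$ by a scalar in $1+p\Z_p^\times$. Put $T=\gamma-1$. Then $p,T$ is a central regular sequence in $\Lambda$, in either order, and
\begin{equation}\label{eq:twist}
T\Lambda_q+\Lambda_qT=p\Lambda_q+\Lambda_qT.
\end{equation}
We write $\Gamma=\Lambda/T=E_0[[G/Z]]$, and use a bar for reduction modulo $p$.

\begin{lemma}\label{lm:small}
Let $H$ be $G$ or $G/Z$, and let $e$ be $d-1$ or $d-2$ respectively. For every $\ell$ there is an open subgroup $U\subseteq H$, acting trivially on $E_*/\fm^\ell$, such that $A=E_0[[U]]$ has the following properties.
\begin{enumerate}
\item It is a complete local ring, with maximal ideal $\fn$, and $\mathrm{gr}_{\fn}A$ is a polynomial ring over $\F$ on $p$ and $e$ further generators of degree one.
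\item There is an isomorphism $A/\fn^\ell\cong W[[y_1,\dots,y_e]]/(p,y)^\ell$ sending $u_i$ to $y_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\ell\geq 3$. Let $U_0$ be an open uniform subgroup. Take $U=U_0^{p^j}$, with $j\geq\ell$ so large that $U$ acts trivially on $E_*/\fm^\ell$. Choose a topological basis $g_i$ of $U$ and put $b_i=g_i-1$. Each element of $A$ is uniquely a series $\sum a_\alpha b^\alpha$ with $a_\alpha\in E_0$; see \cite[Chapter 7]{DDMS}. Filter $A$ by total order in $p$, the $u_i$ and the $b_i$.

For $a\in E_0$, the commutator $[b_i,a]=(g_i(a)-a)g_i$ has order at least $\ell$. So does $[b_i,b_{i'}]$, because $[U,U]\subseteq U^{p^j}$. Hence the filtration is the $\fn$-adic one, and both $\mathrm{gr}_{\fn}A$ and $A/\fn^\ell$ are commutative. The claims now follow from uniqueness of the expansions.
\end{proof}

The ring $E_0[[H]]$ is finite free over $A$ on either side and contains $A$ as a bimodule summand. In particular, $\Lambda$ and $\Gamma$ are noetherian. Moreover $\Lambda$ is complete with respect to its Jacobson radical $\fr$, and the rings $\Lambda/\fr^\ell$ are finite.

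\begin{lemma}\label{lm:top}
Assume $p>n+1$. Let $S$ and $S'$ be simple $\Lambda$-modules and $N$ a finite one.
\begin{enumerate}
\item The global dimension of $\Lambda$ is at most $d$, and $\Ext^s_{\bar\Lambda}(S,S')=0$ for $s\geq d$.
\item The map $\Ext^d_\Lambda(S,\fr N)\to\Ext^d_\Lambda(S,N)$ is zero.
\item If $n\geq 2$, then $\Ext^d_\Lambda(S,\Phi S)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $G_1\subseteq G$ of strict automorphisms is normal, of index prime to $p$, and $\fr$ is the kernel of $\Lambda\to\F[G/G_1]$. As $G_1$ is a torsion-free analytic pro-$p$ group, it is a Poincar\'e duality group of dimension $n^2$ \cite{Laz}. The group $G$ acts on $H^{n^2}(G_1;\F_p)$ through the determinant of the adjoint action on $\Delta$, which is trivial. Consider the spectral sequence
\[
H^a(G_1;\Ext^b_{E_0}(S,N))^{G/G_1}\Longrightarrow\Ext^{a+b}_\Lambda(S,N).
\]
It is concentrated in $a\leq n^2$ and $b\leq n$. Its analogue for $\bar\Lambda$ is concentrated in $b\leq n-1$. Using minimal resolutions, this gives (1).

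The corner of the spectral sequence gives a natural isomorphism
\[
\Ext^d_\Lambda(S,N)\cong\Hom_{\F}\bigl(S\otimes_{\F}\det(\fm/\fm^2),\,N/\fr N\bigr)^{G/G_1},
\]
which proves (2).

For (3), restrict to $\F^\times\subseteq\mathbb G_n$, and say that a vector has weight $j$ if each $a\in\F^\times$ acts on it by $a^j$. The Frobenius preserves weights, so $S$ has a single weight. The element $u$ has weight $1$, and $u_i$ has weight $p^i-1$. For $N=\Phi S$, the $\Hom$-space above therefore has weight $-m$, where
\[
m=(p-1)+\sum_{i=1}^{n-1}(p^i-1).
\]
If $n\geq 2$, then $0<m<2(p^n-1)/(p-1)\leq p^n-1$. Hence there are no invariants.
\end{proof}

\subsection{Objects of finite type}

Let $\Fr$ be the periodic derived category of $E_*E$-comodules, which is $\Z$-linear. Local duality identifies $\Frc$ with the subcategory $\Frt$ of objects with $I_n$-power torsion homology. It also identifies $\spK$ with the monochromatic category, sending $E$ to $M_nE$. We refer to \cite{Aam} for both statements.

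The $E_*$-module $\pi_*\Sigma^nM_nE=E_*/I_n^\infty$ is the injective hull of $E_*/I_n$. Thus
\[
J=E_*(\Sigma^nM_nE)=E_*E\otimes_{E_*}E_*/I_n^\infty
\]
is an injective comodule. We regard it as an object of $\Frt$ with zero differential.

\begin{definition}
We write $\spK^{\ft}$ for the thick subcategory of $\spK$ generated by $E$, and $\Fr^{\ft}$ for the thick subcategory of $\Frt\simeq\Frc$ generated by $J$.
\end{definition}

By injectivity, maps into $\Sigma^nM_nE$ and maps into $J$ are both computed as comodule maps from homology to $J$. It follows that $R^{\mathrm{alg}}=\End(J)$ also has homotopy ring $\Lambda_*$. The functors $\map(-,E)$ and $\map(-,J)$ give equivalences
\begin{equation}\label{eq:morita}
\spK^{\ft}\simeq\Perf(R)^{\mathrm{op}},\qquad\Fr^{\ft}\simeq\Perf(R^{\mathrm{alg}})^{\mathrm{op}}.
\end{equation}
We call the $\Lambda_*$-module $\pi_*\map(X,E)$, or $\pi_*\map(X,J)$, the \emph{cohomology} of $X$.

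\begin{lemma}\label{lm:ft}
Assume $p>n+1$, and let $X$ be an object of $\spK$ or of $\Frt$. Then $X$ has finite type if and only if its cohomology is finitely generated. It is compact if and only if its cohomology is finite in each degree. Every dualizable object of $\spK$ has finite type.
\end{lemma}
\begin{proof}
Cohomology detects zero objects in both categories, and $\Lambda_*$ is noetherian of finite global dimension. The first claim follows by induction on the projective dimension. The remaining claims about $\spK$ follow from \cite[Theorems 8.5 and 8.6]{HS}: an object is compact exactly when its cohomology is degreewise finite, and dualizable exactly when it is finitely generated over $E_*$.

In $\Frt$, cohomology is Matlis dual to homology. So it is degreewise finite exactly when $H_*X$ has finite length. In that case $\Ext^s(H_*X,-)$ commutes with sums of torsion comodules and vanishes for $s>d$ \cite{Aam}, and the Adams spectral sequence shows that $X$ is compact. Conversely, comodules of finite length generate $\Frt$, so every compact object lies in the thick subcategory they generate.
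\end{proof}

\section{Algebraicity in finite type}\label{sec:positive}

We now construct the equivalence of Theorem \ref{thm:A}. Throughout this section we assume $\kappa(n,p)\geq 1$, which implies $p>n+1$. Let $\A$ be the category of finitely generated graded $\Lambda_*$-modules. It is a product of $q$ copies of the category of finitely generated $\Lambda$-modules. We let $\Phi$ act on each factor, so that $(\Phi N)_j=N_{j+q}$.

\subsection{The top obstruction}

Let $\vartheta\colon\mathrm{id}\to\Phi[m]$ be a natural transformation of exact functors on the derived category of graded $\Lambda_*$-modules. For diagrams $X,Y\colon I\to\A$ on a small category $I$, write $\langle X,Y\rangle$ for the bifunctor $(a,b)\mapsto\RHom(X_a,\Phi Y_b)$. Its cohomology lies in degrees at most $d$.

The transformation $\vartheta$ gives a point of the end of $\langle X,X\rangle[m]$. Projecting to the top cohomology gives a class
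\[
\vartheta(X)\in H^{m-d}(I;H^d\langle X,X\rangle).
\]
Here $H^*(I;B)$ denotes the cohomology of $I$ with coefficients in a bifunctor $B$. Its $j$-cochains are $\prod_{a_0\to\dots\to a_j}B(a_0,a_j)$.

The proof of the next lemma is dual to the additivity of traces.

\begin{lemma}\label{lm:vanishing}
If $n\geq 2$, then $\vartheta(X)=0$ for every diagram $X\colon I\to\A$.
\end{lemma}
\begin{proof}
Suppose first that $\fr X=0$. Then $X$ is the direct sum of its isotypic subdiagrams. The off-diagonal components of $\vartheta(X)$ vanish by naturality. The diagonal ones vanish by Lemma \ref{lm:top}(3).

Next suppose that $\fr^\ell X=0$, and use induction on $\ell$. Put $X'=\fr X$ and $X''=X/\fr X$. Let $B(a,b)$ be the mapping spectrum, in the category of arrows, from $X'_a\to X_a$ to $\Phi X'_b\to\Phi X_b$. There is a forgetful map $B\to\langle X,X\rangle$, and a fiber sequence
\[
\langle X'',X'\rangle\longrightarrow B\longrightarrow\langle X',X'\rangle\times\langle X'',X''\rangle.
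\]
So $B$ has cohomology in degrees at most $d$, and there is an exact sequence
\[
H^d\langle X'',X'\rangle\longrightarrow H^dB\longrightarrow H^d\langle X',X'\rangle\times H^d\langle X'',X''\rangle\longrightarrow 0.
\]
By Lemma \ref{lm:top}(2), the first term maps to zero in $H^d\langle X,X\rangle$. Hence $H^dB\to H^d\langle X,X\rangle$ factors naturally through the third term. Now $\vartheta$ defines a class in $H^{m-d}(I;H^dB)$ which maps both to $\vartheta(X)$ and to $(\vartheta(X'),\vartheta(X''))$. The latter is zero by induction, so $\vartheta(X)=0$.

In general, $H^d\langle X,X\rangle$ is the inverse limit of the bifunctors $H^d\langle X,X/\fr^\ell X\rangle$. These take values in finite groups, so their cochain groups are compact. Since inverse limits of compact groups are exact,
\[
H^{m-d}(I;H^d\langle X,X\rangle)\cong\lim_\ell H^{m-d}(I;H^d\langle X,X/\fr^\ell X\rangle).
\]
By naturality, the $\ell$th component of $\vartheta(X)$ is the image of $\vartheta(X/\fr^\ell X)=0$.
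\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{thm:positive}
Let $R$ and $R'$ be any two ring spectra with homotopy ring $\Lambda_*$, and let $1\leq k\leq\kappa(n,p)$. Then there is an equivalence $h_k\Perf(R)\simeq h_k\Perf(R')$ commuting with $\pi_*$.
\end{theorem}
\begin{proof}
\emph{Step 1: a square of rings.} We work in graded spectra, with the $t$-structure in which $X$ is connective if its weight $j$ part is $j$-connective for every $j$. Filtered spectra are modules over the $\mathbb E_\infty$-ring $\Sph[\tau]$, where $\tau$ has weight $-1$. For a spectrum $X$, let $\nu X=(X_{\geq j})_j$ be its Whitehead tower. The ring $\cG=\nu R/\tau$ lies in the heart, so it depends only on $\Lambda_*$. Its modules form the derived category of graded $\Lambda_*$-modules.

Put $O=\Sph[\tau]\otimes_{\Sph[\tau^q]}\Sph$ and $O'=O\otimes_{\Sph[\tau]}\Sph$. As an $\Sph[\tau]$-module, $O\times_{O'}\Sph$ is $\Sph[\tau]/\tau^{q+1}$. By sparseness, $\nu R$ is extended from the $\Sph[\tau^q]$-algebra formed by its weights divisible by $q$. The map $\Sph[\tau^q]\to O$ factors through $\Sph$. Hence base change gives a square of rings
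\[
\begin{array}{ccc}
\nu R&\longrightarrow&\cG\otimes O\\
\downarrow&&\downarrow\\
\cG&\overset{s}{\longrightarrow}&\cG\otimes O'
\end{array}
\]
whose right column depends only on $\Lambda_*$. The ring $\cG\otimes O'$ has two homotopy objects, namely $\Lambda_*$ in degree $0$ and $\Phi\Lambda_*$ in degree $q+1$. The map $s$ is the identity in degree $0$.

Let $\cM$ and $\cN$ be the categories of connective modules over $\cG\otimes O$ and $\cG\otimes O'$, respectively, whose base change to $\cG$ lies in $\A$. The square gives a functor
\[
\Psi\colon\Perf(R)\longrightarrow\cM\times_{\cN}\A,
\]
where $\A$ maps to $\cN$ by the base change $s_!$.

\emph{Step 2: $h_k\Psi$ is an equivalence.} The functor $\nu$ is fully faithful, and
\[
\map(\Psi X,\Psi Y)\simeq\map_{\nu R}(\nu X,\nu Y/\tau^{q+1}).
\]
Here $\nu Y/\tau^{q+1}$ is the $q$-truncation of $\nu Y$. For $N$ in the heart, the spectrum $\map_{\nu R}(\nu X,N[j])=\RHom(\pi_*X,N)[j]$ is $(j-d)$-connective. By the Postnikov tower of $\nu Y$, the fiber of $\map(\nu X,\nu Y)\to\map(\Psi X,\Psi Y)$ is $(q+1-d)$-connective. Since $k\leq q+1-d$, the functor $h_k\Psi$ is fully faithful.

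For essential surjectivity, let $V$ be an object of the pullback, with component $M\in\A$. We use induction on the projective dimension of $M$. If $P$ is a perfect $R$-module with projective homotopy, then $[\Psi P,V]=\Hom(\pi_*P,M)$, because the fiber of $M\to s_!M$ is $q$-connective. Choose $\Psi P\to V$ so that $\pi_*P\to M$ is surjective, and bijective if $M$ is projective. Its componentwise fiber again lies in the pullback. This fiber is zero if $M$ is projective. Otherwise it is some $\Psi X$ by induction. The map $\Psi X\to\Psi P$ comes from a map $X\to P$ that is injective on homotopy groups. Therefore $\nu$ preserves its cofiber, and $V\simeq\Psi(P/X)$.

\emph{Step 3: reduction to the functor $s_!$.} The functor $\cN\to h_{k+1}\cN$ has $(k+1)$-connective fibers on mapping spaces. So $\cM\times_{\cN}\A\to\cM\times_{h_{k+1}\cN}\A$ is essentially surjective and has $k$-connective fibers on mapping spaces. Hence
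\[
h_k\Perf(R)\simeq h_k(\cM\times_{h_{k+1}\cN}\A)
\]
over $\A$. The same holds for $R'$, with another ring map $s'$ in place of $s$. It remains to show that $s_!$ and $s'_!$ are equivalent as functors $\A\to h_{k+1}\cN$.

\emph{Step 4: the obstruction.} Regard $\cG\otimes O'$ as a $\cG$-bimodule through $s$ and $s'$. Its $k$-invariant gives a natural transformation $\vartheta\colon\mathrm{id}\to\Phi[q+2]$ with fiber $s^*s'_!$. So there is a fiber sequence, natural in $M,N\in\A$,
\[
\map(s_!M,s'_!N)\longrightarrow\RHom(M,N)\overset{\vartheta}{\longrightarrow}\RHom(M,\Phi N)[q+2].
\]
The last term is $(k+1)$-connective. The space of maps $s_!M\to s'_!N$ in $h_{k+1}\cN$ is therefore the fiber of
\[
\Hom(M,N)\longrightarrow K\bigl(\Ext^{q+1-k}(M,\Phi N),\,k+1\bigr).
\]
Now take ends over $\A$. The identity lifts to a natural transformation $s_!\to s'_!$ in $h_{k+1}\cN$ as soon as its image in $H^{k+1}(\A;\Ext^{q+1-k}(-,\Phi-))$ vanishes. If $k\leq q-d$, the coefficients are zero. Otherwise $n\geq 2$ and $k=q+1-d$, and the image is $\vartheta(\mathrm{id}_{\A})$, which vanishes by Lemma \ref{lm:vanishing}. Any such lift is an equivalence, because base change $\cN\to\A$ is conservative.
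\end{proof}

\begin{corollary}\label{cor:positive}
If $1\leq k\leq\kappa(n,p)$, there is an equivalence $h_k\spK^{\ft}\simeq h_k\Fr^{\ft}$. It preserves cohomology and restricts to an equivalence on compact objects.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:positive} to $R$ and $R^{\mathrm{alg}}$, and use \eqref{eq:morita} and Lemma \ref{lm:ft}.
\end{proof}

\begin{corollary}[Theorem \ref{thm:C}]\label{cor:phantom}
If $\kappa(n,p)\geq 1$, then $h_1\spK$ and $h_1\Frc$ are equivalent modulo phantom maps.
\end{corollary}
\begin{proof}
Both categories are compactly generated. In both, the compact objects have countably many isomorphism classes and finite groups of maps. By Brown--Adams representability \cite{Nee}, the quotient of such a category by its phantom maps is the category of cohomological functors on its compact objects. These functors are the filtered colimits of representables. So the quotient depends only on the additive category of compact objects, and Corollary \ref{cor:positive} applies.
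\end{proof}

\section{Obstructions to algebraicity}\label{sec:negative}

We turn to Theorem \ref{thm:B}. From now on $p$ and $n$ are arbitrary, and $\cC$ is a thick subcategory of spectra containing $E$. We call a spectrum \emph{sparse} if its homotopy lies in degrees divisible by $q$.

\subsection{The obstruction class}

As a right $R_{\geq0}$-module, $\Lambda$ is the cofiber of multiplication by $w$. So the $\Lambda$-bimodule $\Lambda\otimes_{R_{\geq0}}\Lambda$ has two homotopy groups, $\Lambda$ in degree $0$ and $\Lambda_q$ in degree $q+1$. Let
\[
\theta\in\THH^{2p}(\Lambda;\Lambda_q)
\]
be its $k$-invariant. If $Q$ is a connective ring spectrum and $M$ is a discrete $\Lambda\otimes Q$-module, we get a cofiber sequence of $\Lambda\otimes Q$-modules
\[
\Lambda\otimes_{R_{\geq0}}M\longrightarrow M\overset{\theta_M}{\longrightarrow}\Phi M[2p].
\]

\begin{lemma}\label{lm:theta}
\begin{enumerate}
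\item If $M=\pi_0Y$ for a sparse $R\otimes Q$-module $Y$, then $\theta_M=0$.
\item If $\theta_M=0$, there is an $R_{\geq0}\otimes Q$-module $\tilde M$ with homotopy in degrees $0$ and $q$ only, such that $\pi_0\tilde M=M$ and $w\colon\pi_0\tilde M\to\pi_q\tilde M$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we have $M\simeq\Lambda\otimes_{R_{\geq0}}Y_{\geq0}$, so the counit $\Lambda\otimes_{R_{\geq0}}M\to M$ has a section.

In (2), a retraction $\Lambda\otimes_{R_{\geq0}}M\to\Phi M[q+1]$ is adjoint to an $R_{\geq0}\otimes Q$-linear map $M\to\Phi M[q+1]$. Let $\tilde M$ be its fiber. Then $\tilde M/w=\Lambda\otimes_{R_{\geq0}}\tilde M$ has no homotopy in degrees $q$ and $q+1$, as required.
\end{proof}

We say that $Q$ has \emph{dimension at most $\delta$} if $\THH^s(Q;N)=0$ for all $s>\delta$ and all discrete bimodules $N$. For example, $\Sph[t_1,\dots,t_i]$ has dimension at most $i$.

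\begin{lemma}\label{lm:transport}
Suppose that $h_k\cC$ is algebraic. Then there is a sparse $\Z$-algebra $R'$, with $\pi_0R'=\Lambda$ and a unit in degree $q$, that has the following property. If $Q$ is connective of dimension at most $k+1$, and $Y'$ is a sparse $R'\otimes Q$-module that is perfect over $R'$, then $\theta_{\pi_0Y'}=0$.
\end{lemma}
\begin{proof}
Let $F\colon h_k\cC\to h_k\cD$ be an equivalence with $\cD$ stable and $\Z$-linear. Put $R'=\End(FE)$.

We first show that $F\Sigma V\simeq\Sigma FV$ whenever $V=\Sigma^jE$. Both $V_1=\Sigma V$ and $V_1=F^{-1}\Sigma FV$ have endomorphism ring $\Lambda$. Both fit into a sequence
\[
V\overset{p}{\longrightarrow}V\overset{a}{\longrightarrow}C\overset{b}{\longrightarrow}V_1\overset{p}{\longrightarrow}V_1
\]
in $h_1\cC$ in which each map is a weak cokernel of the previous one. So there are comparison maps in both directions extending the identity of $V$. Either composite is a pair of endomorphisms $\phi$ of $C$ and $\psi$ of $V_1$ with $\phi a=a$ and $\psi b=b\phi$. Then $\phi-1=hb$ for some $h$. As $pb=0$ and $\Lambda$ has no $p$-torsion, $bh=0$. Hence $(\psi-1)b=0$, and so $\psi\in1+p\Lambda$ is invertible. This proves the claim.

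It follows that $F\Sigma^jE\simeq\Sigma^jFE$ for all $j\in\Z$, which gives the assertions about $\pi_*R'$.

The category $\cD$ is idempotent complete because its homotopy category is. So $Y'=\map(FX,FE)$ for some $X\in\cC$, and the action of $Q$ is a ring map $Q^{\mathrm{op}}\to\End(FX)_{\geq0}$. Since $F$ is an equivalence of additive $\infty$-categories, it identifies the $(k-1)$-truncations of the ring spectra $\End(FX)_{\geq0}$ and $\End(X)_{\geq0}$. The Postnikov tower of a connective ring consists of square-zero extensions \cite[Section 7.4.1]{Lur}. The obstructions to lifting the truncated map to $\End(X)_{\geq0}$ therefore lie in $\THH^{j+2}(Q^{\mathrm{op}};\pi_j\End(X))$ for $j\geq k$. These groups vanish.

Thus $Y=\map(X,E)$ is an $R\otimes Q$-module. It is sparse by the first part of the proof, and $\pi_0Y\cong\pi_0Y'$ as $\Lambda\otimes Q$-modules. Now apply Lemma \ref{lm:theta}(1).
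\end{proof}

\subsection{Coherent actions of the prime field}

By the Hopkins--Mahowald theorem, $\F_p$ is a Thom ring spectrum over $\Omega^2S^3$; see \cite{AB}. Restricting to the loop spaces of the James filtration of $\Omega S^3$ gives ring spectra
\[
Q_1\longrightarrow Q_2\longrightarrow\cdots\longrightarrow\F_p,
\]
where $Q_r$ has one $\mathbb E_1$-cell in each of the dimensions $1,3,\dots,2r-1$. As a bimodule over itself, $Q_r$ has one free cell in each of the dimensions $0,2,\dots,2r$. So it has dimension at most $2r$. The fiber of $Q_r\to\F_p$ is $2r$-connective. In particular, $\alpha_1\in\pi_{q-1}\Sph$ maps to zero in $Q_{p-1}$.

We regard every $\bar\Lambda$-module as a $\Lambda\otimes Q_r$-module. The next lemma is a version of the classical failure of the Moore spectrum $\Sph/p$ to be an $A_p$-algebra.

\begin{lemma}\label{lm:moore}
For $M=\bar\Gamma$ and $Q=Q_{p-1}$ we have $\theta_M\neq0$.
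\end{lemma}
\begin{proof}
Let $Y$ be the cofiber of right multiplication by $T$ on $R_{\geq0}$. For any $R_{\geq0}$-module $V$, the spectrum $\map(Y,V)$ is the fiber of $T\colon V\to V$.

For $V=E$, the image of $\alpha_1$ in $\pi_{q-1}\map(Y,E)=E_q/p$ is the value $(\gamma v_1-v_1)/p$ of its Adams--Novikov cocycle. This is a unit multiple of $v_1$, and is nonzero. Hence $\alpha_1\cdot\mathrm{id}_Y\neq0$.

Suppose that $\theta_M=0$, and take $\tilde M$ from Lemma \ref{lm:theta}(2). The element $1\in M$ gives a map $g\colon Y\to\tilde M$. By \eqref{eq:twist}, both $\pi_{q-1}\map(Y,Y)$ and $\pi_{q-1}\map(Y,\tilde M)$ equal $\Lambda_q/(p,T)$, and $g$ induces an isomorphism between them. So $\alpha_1g\neq0$. This is impossible, since $\map(Y,\tilde M)$ is a $Q_{p-1}$-module.
\end{proof}

\begin{proposition}\label{prop:moore}
If $k\geq2p-3$, then $h_k\cC$ is not algebraic.
\end{proposition}
\begin{proof}
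Otherwise, apply Lemma \ref{lm:transport} with $Q=Q_{p-1}$ and $Y'=(R'/T)\otimes_{\Z}\F_p$. This contradicts Lemma \ref{lm:moore}.
\end{proof}

To reach $k=1$ we have to pass from $Q_{p-1}$ to $Q_1$. Recall that $\HH^*(\F_p;\F_p)=\F_p[\chi]$ with $|\chi|=2$. For any $\Z$-algebra $B$, the class $\chi$ gives a natural map $M\to M[2]$ on $B\otimes_{\Z}\F_p$-modules, compatible with restriction. It is the Eisenbud operator \cite{Eis} of the element $p$.

\begin{lemma}\label{lm:chi}
Let $p$ be odd. There is an $f\in E_0\setminus pE_0$ with the following property. If $M$ is a $\bar\Gamma$-module such that
\[
fw\,\chi^{p-2}\neq0\quad\text{in }\Ext^{2p-4}_{\bar\Gamma}(M,\Phi M),
\]
then $\theta_M\neq0$ for $Q=Q_1$.
\end{lemma}
\begin{proof}
For $1\leq r\leq p-1$, put $V_r=\F_p\otimes_{\Z\otimes Q_r}\F_p$. This module over $\F_p\otimes_{\Z}\F_p$ has free cells in dimensions $0,2,\dots,2r$. So its homotopy lies in degrees at most $2r+1$ and has Euler characteristic zero. On the other hand, the fiber of $\Z\otimes Q_r\to\F_p$ is $2r$-connective, so $\pi_jV_r=0$ for $0<j\leq2r$. This gives a cofiber sequence
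\[
\F_p[2r+1]\longrightarrow V_r\longrightarrow\F_p.
\]
It does not split, because $V_r$ is perfect and $\F_p$ is not. So its connecting map is a unit times $\chi^{r+1}$. Consequently $V_{r-1}\to V_r$ induces a unit times $\chi$ on the left-hand terms.

Let $M$ be a $\bar\Lambda$-module. The class $\theta_M$ for $Q=Q_r$ is adjoint to a $\bar\Lambda$-linear map $V_r\otimes_{\F_p}M\to\Phi M[2p]$. Its restriction to $M[2r+1]$ is a class
\[
o_r(M)\in\Ext^{2p-1-2r}_{\bar\Lambda}(M,\Phi M).
\]
By the previous paragraph, $o_1(M)=o_{p-1}(M)\circ\chi^{p-2}$ up to a unit.

For $\bar\Gamma$-modules $M$ and $N$, the truncation $\RHom_{\bar\Lambda}(\bar\Gamma,N)\to N[-1]$ induces maps
\[
\partial\colon\Ext^{s+1}_{\bar\Lambda}(M,N)\longrightarrow\Ext^s_{\bar\Gamma}(M,N).
\]
They commute with precomposition by $\Ext^*_{\bar\Gamma}(M,M)$. Thus $\partial o_1(M)=c\circ\chi^{p-2}$ up to a unit, where $c=\partial o_{p-1}(M)\colon M\to\Phi M$.

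The map $c$ is natural in the $\bar\Gamma$-module $M$. So it is multiplication by an element $c\in(E_q/p)[[G/Z]]$ that commutes with $\bar\Gamma$. The module $\bar\Gamma$ has projective dimension one over $\bar\Lambda$. For this module both steps $\theta_M\mapsto o_{p-1}(M)\mapsto c$ are therefore injective, and Lemma \ref{lm:moore} gives $c\neq0$.

It remains to see that $c\in E_q/p$. View $c$ as a measure on $G/Z=\Delta^\times/\Q_p^\times$. Let $C$ be an open and closed subset not containing the identity, and let $\ell\geq1$. Choose an open pro-$p$ subgroup $U$ that normalizes $C$ and acts trivially on $E_q/\fm^\ell$. No nontrivial element of $\Delta^\times/\Q_p^\times$ centralizes an open subgroup. So $U$ has no fixed points in $C$, and by compactness it has none in the image of $C$ in a sufficiently large finite quotient. The orbits there have size divisible by $p$, whence $c(C)\equiv0$ modulo $\fm^\ell$. So $c$ is supported at the identity, and we may write $c=fw$.
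\end{proof}

\subsection{Modules induced from small subgroups}

Call a module over $\Z[y]=\Z[y_1,\dots,y_e]$ \emph{nilpotent} if it is finite and killed by a power of $(p,y)$. By B\"okstedt \cite{Bok}, the homotopy of $\THH(\Z)$ in positive degrees consists of the groups $\pi_{2j-1}=\Z/j$. Hence $\THH^{2p}(\Z;N)=N/p$ for every abelian group $N$. A generator $\eta$ of $\THH^{2p}(\Z;\Z)$ gives a natural map $M\to M[2p]$ on modules over $\Z[y]=\Z\otimes\Sph[y]$.

\begin{theorem}\label{thm:modules}
\begin{enumerate}
\item For odd $p$ there is a nilpotent $\F_p[y_1,\dots,y_{2p-2}]$-module on which $\chi^{p-2}\neq0$.
\item There is a nilpotent $\Z[y_1,\dots,y_{2p}]$-module on which $\eta\neq0$.
\end{enumerate}
\end{theorem}

The proof is independent of the rest of the paper and is given in Appendix \ref{app}. To move these modules to $\Lambda$ we need a uniform Artin--Rees statement.

\begin{lemma}\label{lm:AR}
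Let $A$ be as in Lemma \ref{lm:small}(1). Put $B_\ell=A/\fn^\ell$ and $\ell'=2^d\ell$. For bimodule spectra $X$ over $B_\ell$ there is a natural section
\[
\sigma\colon\THH^*(A;X)\longrightarrow\THH^*(B_{\ell'};X)
\]
of the restriction map. Its composite with the restriction from $\THH^*(B_\ell;X)$ is restriction along $B_{\ell'}\to B_\ell$. The same holds for $\HH^*$.
\end{lemma}
\begin{proof}
The Koszul resolution over $\mathrm{gr}_{\fn}A$ lifts to a free resolution $P_\bullet$ of $\F$ over $A$, of length at most $d$. Each subcomplex $\fn^{a-\bullet}P_\bullet$ is exact in positive degrees. It follows that $\Tor_j^A(B_{a+1},\F)\to\Tor^A_j(B_a,\F)$ is zero for $j>0$. Since $B_\ell$ has $\ell$ semisimple layers, the map
\[
\Tor_j^A(B_{2\ell},B_{2\ell})\longrightarrow\Tor_j^A(B_\ell,B_\ell)
\]
is zero for $j>0$.

The bimodules $(B_\ell\otimes_AB_\ell)_{\geq1}$ have homotopy in degrees $1,\dots,d$. A composite of $d$ maps between such objects, each zero on homotopy, is null. Thus $B_{\ell'}\otimes_AB_{\ell'}\to B_\ell\otimes_AB_\ell$ factors through a $\Z$-linear map of $B_{\ell'}$-bimodules $B_{\ell'}\to B_\ell\otimes_AB_\ell$. A class in $\THH^s(A;X)$ is the same as a $B_\ell$-bimodule map $B_\ell\otimes_AB_\ell\to X[s]$, and we define $\sigma$ by precomposition. Both properties follow from the factorization.
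\end{proof}

\begin{construction}\label{con:induce}
Let $H$ and $e$ be as in Lemma \ref{lm:small}. Let $f\in E_0\setminus pE_0$, and let $M_0$ be a nilpotent $\Z[y_1,\dots,y_e]$-module. View $E_0$ as a subring of $W[[y]]$, and choose a multiple $L$ of $p$ such that $f\notin(p,y_1^L,\dots,y_e^L)$. Define $\psi\colon\Z[y]\to W[[y]]$ by $\psi(y_j)=y_j^L$, and put
\[
M_1=W[[y]]\otimes_\psi M_0.
\]
The element $f$ is part of a basis of $W[[y]]$ over $\Z_p[[y_1^L,\dots,y_e^L]]$. So the identity of $M_0$ factors as
\begin{equation}\label{eq:retract}
M_0\longrightarrow\psi^*M_1\overset{f}{\longrightarrow}\psi^*M_1\longrightarrow M_0,
\end{equation}
naturally in $M_0$.

Choose $\ell$ with $(p,y)^\ell M_1=0$, and take $A=E_0[[U]]$ from Lemma \ref{lm:small} applied to $\ell'=2^d\ell$. Then $M_1$ is a $B_\ell$-module and $\psi$ defines a map $\Z[y]\to B_{\ell'}$. The element $w$ identifies the bimodule $E_q\otimes_{E_0}B_\ell$ with $B_\ell$. Finally put
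\[
M=E_0[[H]]\otimes_AM_1.
\]
\end{construction}

\subsection{The two remaining ranges}

\begin{proposition}\label{prop:small}
If $p$ is odd and $d\geq2p$, then $h_1\cC$ is not algebraic.
\end{proposition}
\begin{proof}
Put $m=p-2$ and $e=d-2\geq2p-2$. Let $M_0$ be the module from Theorem \ref{thm:modules}(1), with any remaining variables acting by zero. Apply Construction \ref{con:induce} with $H=G/Z$ and with $f$ from Lemma \ref{lm:chi}.

By \eqref{eq:thh}, the map $f\chi^m$ on $M_1$ is a class in $\HH^{2m}(B_\ell;\Hom_{\F_p}(M_1,M_1))$. By \eqref{eq:retract}, its restriction along $\psi$ is nonzero. So it is nonzero over $B_{\ell'}$, and hence over $A$ by Lemma \ref{lm:AR}. Induction from $\bar A$ to $\bar\Gamma$ is faithful on derived categories, because $\bar A$ is a bimodule summand of $\bar\Gamma$. Thus $fw\chi^m\neq0$ on $M$.

We next lower the projective dimension. Since $\mathrm{gr}\,\bar A$ is polynomial on $e$ generators, $M$ has projective dimension at most $e$ over $\bar\Gamma$, and $\Ext^s_{\bar\Gamma}(M,\bar\Gamma)=0$ for $s<e$. Put $j=e-2m$, and let $M'$ be the $j$th syzygy of $M$ in a resolution by finitely generated free modules. There is a cofiber sequence $C\to M\to M'[j]$, where $C$ has free cells in dimensions $0,\dots,j-1$. All maps $M\to\Phi C[2m]$ vanish. By naturality, $fw\chi^m\neq0$ on $M'$ as well. Lemma \ref{lm:chi} now gives $\theta_{M'}\neq0$ for $Q=Q_1$. The projective dimension of $M'$ over $\bar\Lambda$ is at most $2m+1<q$.

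Suppose that $h_1\cC$ is algebraic. Take $R'$ from Lemma \ref{lm:transport}, and put $\bar R'=R'\otimes_{\Z}\F_p$. Every finitely generated $\bar\Lambda$-module of projective dimension at most $q$ is $\pi_0$ of a sparse perfect $\bar R'$-module. To see this, realize its first syzygy by induction. The inclusion of the syzygy into a free module can be realized too, because the first possible differential in the $\Ext$ spectral sequence lands in $\Ext^{q+1}=0$. Then take the cofiber.

In particular, $M'=\pi_0Y'$ for a sparse $R'\otimes Q_1$-module $Y'$ that is perfect over $R'$. As $Q_1$ has dimension at most $2$, Lemma \ref{lm:transport} gives $\theta_{M'}=0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:large}
If $n\geq2$, $d\leq2p-2$ and $k\geq2p-d$, then $h_k\cC$ is not algebraic.
\end{proposition}
\begin{proof}
We first restrict $\theta$ to $\Z$. The construction of $\theta$ applies equally to $E$, and is natural for the ring map $E\to R$. So the restriction is $fw\eta\in\THH^{2p}(\Z;\Lambda_q)$ for some $f\in E_0$. If $f$ were divisible by $p$, then Lemma \ref{lm:theta}(2), with $M=\Lambda$ and $Q=\Z$, would make the $q$-truncation of $R_{\geq0}$ a $\Z$-module. But the spectrum $E$ is a retract of $R$, and its first $k$-invariant restricts on the unit to $v_1\beta P^1\neq0$. So $f\notin pE_0$.

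Put $i=2p+1-d$ and $Q=\Sph[t_1,\dots,t_i]$, which has dimension at most $k+1$. Regard the module $M_0$ from Theorem \ref{thm:modules}(2) as a module over $\Z[y_1,\dots,y_{d-1}]\otimes Q$. Construction \ref{con:induce}, with $H=G$ and this $f$, gives a finite $\Lambda\otimes Q$-module $M$. We claim that $\theta_M\neq0$.

Restrict $\theta$ to $A$, and project the coefficients along $\Lambda_q\to E_q\otimes_{E_0}A\to B_\ell$. This gives a class $\theta_1\in\THH^{2p}(A;B_\ell)$ whose restriction to $\Z$ is $f\eta$. If $\theta_M=0$, then $\theta_1$ is killed by the change of coefficients $B_\ell\to\map_Q(M_1,M_1)$. By the naturality in Lemma \ref{lm:AR}, so is the class
\[
\psi^*\sigma(\theta_1)\in\THH^{2p}(\Z[y];B_\ell).
\]

We now compute this class. Since $\THH(\Z[y])\simeq\bigoplus_j\THH(\Z)\otimes_{\Z}\Omega^j_{\Z[y]}[j]$, we have
\[
\THH^{2p}(\Z[y];B_\ell)\cong\bigoplus_{j=0}^{d-1}\Hom_{\Z[y]}\bigl(\Omega^j_{\Z[y]},\THH^{2p-j}(\Z;B_\ell)\bigr).
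\]
All summands are killed by $p$, because $0<2p-j\leq2p$. The map $\psi$ factors through the endomorphism $y\mapsto y^L$ of $\Z[y]$. This endomorphism respects the decomposition, and is divisible by $p$ on $\Omega^j$ for $j>0$. So $\psi^*\sigma(\theta_1)$ lies in the summand $j=0$, and therefore equals $f\eta$. By \eqref{eq:retract}, $f\eta$ is nonzero on $\psi^*M_1$. This proves the claim.

Suppose that $h_k\cC$ is algebraic, and take $R'$ from Lemma \ref{lm:transport}. The hypotheses imply $p>n+1$. For simple modules $S$ and $S'$, Lemma \ref{lm:top}(1) gives
\[
\HH^s(\Lambda;\Hom_{\F_p}(S,S'))=\Ext^s_{\bar\Lambda}(S,S')=0\qquad\text{for }s\geq d.
\]
Every finite bimodule over the separable $\F_p$-algebra $\Lambda/\fr$ is a summand of a finite sum of bimodules $\Hom_{\F_p}(S,S')$. The bimodule $\pi_{jq}R'$ is generated by a unit. So it is complete for its $\fr$-adic filtration, whose layers are finite $\Lambda/\fr$-bimodules. Hence $\HH^s(\Lambda;\pi_{jq}R')=0$ for $s>d$.

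The obstructions to lifting the identity of $\Lambda$ to a map of $\Z$-algebras $\Lambda\to R'_{\geq0}$ lie in these groups, for $s=jq+2\geq2p$. So such a map exists. Then $Y'=R'\otimes_\Lambda M$ is a sparse $R'\otimes Q$-module, perfect over $R'$, with $\pi_0Y'=M$. Lemma \ref{lm:transport} gives $\theta_M=0$, a contradiction.
\end{proof}

\begin{theorem}[Theorem \ref{thm:B}]\label{thm:negative}
If $k\geq1$ and $k>\kappa(n,p)$, then $h_k\cC$ is not algebraic.
\end{theorem}
\begin{proof}
For $n=1$ or $p=2$ this is Proposition \ref{prop:moore}. Otherwise, since $d$ is even, either $d\geq2p$ or $d\leq2p-2$. These cases follow from Propositions \ref{prop:small} and \ref{prop:large}.
\end{proof}

Taking $\cC=\spK^{\ft}$ completes the proof of Theorem \ref{thm:A}.

\subsection*{Some remarks on future work}

For $n\geq2$ and $k=2p-1-n^2-n\geq1$, we do not know whether $h_k\spK$ is algebraic. The difficulty is the last step of Lemma \ref{lm:vanishing}, where finiteness is used to pass to the limit along the radical filtration. For arbitrary modules, $\lim^1$-terms can appear there.

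Barkan \cite{Bar} asks for the least prime at which $h_k\Sp_{n,p}$ and $h_k\Fr$ are equivalent as symmetric monoidal categories. He shows that $2p-2>n^2+(k+3)n+k-1$ suffices, and Theorem \ref{thm:B} shows that $2p-1\geq n^2+n+k$ is necessary. For fixed $k$, the least prime is therefore asymptotic to $n^2/2$. The lower order terms remain to be found.

\appendix
\section{Modules from algebraic $K$-theory}\label{app}

Here we prove Theorem \ref{thm:modules}. The idea of producing modules of finite length from localization sequences in $K$-theory comes from Roberts and Srinivas \cite{RS}. We use that nonconnective $K$-theory and $\THH$ are localizing invariants of small stable $\infty$-categories, that $\THH$ is symmetric monoidal, and that the trace $K\to\THH$ is multiplicative \cite{BGT}.

For a ring spectrum $B$ and a bimodule $N$, the trivial square-zero extension has a tautological derivation $B\oplus N\to N$. It induces a map $\THH(B\oplus N)\to\THH(B;N)[1]$, natural in the pair $(B,N)$. Write $\Sph[\epsilon]=\Sph\oplus\Sph$, and $\mathcal E[\epsilon]=\mathcal E\otimes\Perf(\Sph[\epsilon])$ for a small stable $\infty$-category $\mathcal E$. Composing with the trace gives a natural map
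\[
D\colon K(\mathcal E[\epsilon])\longrightarrow\THH(\mathcal E)[1].
\]
On the class of an object $X$ it is the trace of the map $X_0\to X_0[1]$ that classifies $X$ as a deformation of $X_0=X\otimes_{\Sph[\epsilon]}\Sph$.

Let $\Bbbk$ be $\F_p$ or $\Z_{(p)}$, and let $\cK$ be the category of perfect $\Bbbk$-modules with finite homology. A class $\xi\in\THH^s(\Bbbk;\Bbbk)$ gives a natural transformation $\mathrm{id}\to[s]$ on $\cK\otimes\mathcal E$. It induces a cap product on $\THH(\cK\otimes\mathcal E)$, which acts through the first factor and satisfies $\xi\cap\tr(g)=\tr(\xi\circ g)$.

\begin{proposition}\label{prop:K}
Suppose that $\xi\cap Dz\neq0$ for some $z\in K_e(\cK[\epsilon])$. Then there is a nilpotent $\Bbbk[y_1,\dots,y_e]$-module on which $\xi\neq0$.
\end{proposition}
\begin{proof}
Let $\cV$ be the kernel of $\Perf(\Sph[y_1])\to\Perf(\Sph[y_1^{\pm1}])$. Consider the map $\THH(\Sph[y_1^{\pm1}])\to\Sph[y_1^{\pm1}]\to\Sph$ that takes the coefficient of $y_1^{-1}$. It is null on $\THH(\Sph[y_1])$. So it factors through the boundary map, giving a residue $\THH(\cV)[1]\to\Sph$.

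Push $z$ forward along the ring map
\[
\Sph[\epsilon]\longrightarrow\Sph[y_1^{\pm1},\dots,y_e^{\pm1}][\epsilon],\qquad\epsilon\longmapsto\epsilon/(y_1\cdots y_e).
\]
By naturality, $D$ takes the result to $Dz\otimes(y_1\cdots y_e)^{-1}$. Applying the $e$ boundary maps gives a class
\[
z'\in K_0\bigl((\cK\otimes\cV^{\otimes e})[\epsilon]\bigr).
\]
The iterated residue of $Dz'$ is $\pm Dz$. Hence $\xi\cap Dz'\neq0$.

The objects of $(\cK\otimes\cV^{\otimes e})[\epsilon]$ are the perfect $\Bbbk[y,\epsilon]$-complexes with nilpotent homology. Its $K_0$ is generated by discrete objects, as in \cite{RS}. Indeed, suppose that $X$ has homology in degrees $a,\dots,b$ with $a<b$. Since the homology is torsion, there is for large $j$ a map to $X$ from a finite sum of copies of $\Bbbk[y,\epsilon]/(p^j,y_1^j,\dots,y_e^j)[a]$ that is surjective on $H_a$. Its cofiber has homology in degrees $a+1,\dots,b$, and we can repeat.

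So there is a discrete $X$ with $\xi\cap D[X]\neq0$. By the formula for the cap product, $\xi$ is nonzero on $X_0$. Finally, $H_jX_0=\ker(\epsilon)/\mathrm{im}(\epsilon)$ for every $j>0$, and $X_0$ is bounded because $X$ is perfect. So $X_0$ is discrete, and it is the required module.
\end{proof}

\begin{lemma}\label{lm:TC}
The map $D\colon K_j(\F_p[\epsilon])\to\THH_{j-1}(\F_p)$ is surjective for $1\leq j\leq p$.
\end{lemma}
\begin{proof}
We follow the method of \cite{Spe}. Let $X$ be the reduced part of $\THH(\F_p[\epsilon])$, and let $\mathbb T$ be the circle. By \cite{McC,NS}, the relative $K$-theory is the fiber of $\varphi-\mathrm{can}\colon X^{h\mathbb T}\to X^{t\mathbb T}$.

The grading by powers of $\epsilon$ gives $X=\prod_{i\geq1}X_i$, where $X_i$ is $(i-1)$-connective and $\varphi$ multiplies weights by $p$. We have $X_1=\THH(\F_p)\otimes\mathbb T_+$, so $X_1^{t\mathbb T}=0$. The tautological derivation sends $d\epsilon$ to $1$, and so induces an equivalence $X_1^{h\mathbb T}\simeq\THH(\F_p)[1]$. It vanishes on the other weights.

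The fiber of $\mathrm{can}$ in weight $i$ is $(X_i)_{h\mathbb T}[1]$, which is $i$-connective. So $\mathrm{can}$ is surjective on $\pi_j$ in all weights $i\geq p$. Given $a_1\in\pi_jX_1^{h\mathbb T}$, we can therefore solve $\mathrm{can}(a_{p^{r+1}})=\varphi(a_{p^r})$ recursively. The resulting element lifts to $K$-theory, and $D$ maps the lift to $a_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modules}]
(1) The map $\HH^s(\F_p;\F_p)\to\THH^s(\F_p;\F_p)$ is bijective for $s\leq2p-2$, since $\Sph_{(p)}\to\Z_{(p)}$ has $(2p-3)$-connective fiber. The cap product identifies the target with the dual of $\THH_s(\F_p)$. So for $2m+1\leq p$, Lemma \ref{lm:TC} and Proposition \ref{prop:K} give a nilpotent module in $2m+1$ variables on which $\chi^m\neq0$.

Take such modules for $m'=(p-1)/2$ and $m''=(p-3)/2$. Their tensor product over $\F_p$ is a nilpotent module in $2p-2$ variables. Up to a unit, $\chi$ is represented by $\tilde\partial^2/p$, where $\tilde\partial$ is a lift to $\Z[y]$ of the differential of a free resolution \cite{Eis}. So it acts on the tensor product as $\chi\otimes1+1\otimes\chi$. One K\"unneth component of $\chi^{p-2}$ is then $\binom{p-2}{m'}\chi^{m'}\otimes\chi^{m''}$, which is nonzero.

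(2) The trace $K_{2p-1}(\Z)\to\THH_{2p-1}(\Z)=\Z/p$ is surjective by a theorem of B\"okstedt; see \cite{Rog}. Choose $\lambda$ with nonzero trace, and put
\[
z_0=\lambda\cdot[1+\epsilon]\in K_{2p}(\Z_{(p)}[\epsilon],\epsilon).
\]
Since $D[1+\epsilon]=\pm1$, we have $Dz_0=\pm\tr(\lambda)\neq0$. By Goodwillie's theorem \cite{Goo}, $K_{2p}(\Q[\epsilon],\epsilon)\cong\mathrm{HC}_{2p-1}(\Q[\epsilon],\epsilon)=0$. So $z_0$ lifts to a class $z\in K_{2p}(\cK[\epsilon])$, and $Dz$ is a nonzero element of
\[
\THH_{2p-1}(\cK)\cong\THH_{2p}(\Z;\Z/p^\infty)\cong\Z/p.
\]
The $\Z$-linear map adjoint to $\eta$ is the composite $\THH(\Z)\to\Z/p[2p-1]\to\Z[2p]$ of a projection and the Bockstein. After tensoring with $\Z/p^\infty$ it is injective on $\pi_{2p}$. Hence $\eta\cap Dz\neq0$, and Proposition \ref{prop:K} applies with $e=2p$.
\end{proof}

\end{document}
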